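\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\title{Bendings of flat tori in $S^{2n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitagawa determined which flat tori of constant mean curvature in $S^3$ can be bent. We solve the corresponding problem for the finite covers of the Clifford $n$--tori in $S^{2n-1}$, for every $n$. A cover can be bent if and only if one of the characters $\theta_j\pm\theta_l$ becomes divisible on it. All the other covers, including the Clifford tori themselves, are isolated up to congruence even among $1$--Lipschitz maps.
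\end{abstract}

\section{Introduction}\label{sec1}

Let $r_1,\dots,r_n$ be positive numbers with $\sum r_j^2=1$, where $n\ge2$. The product of circles
$$
T=S^1(r_1)\times\dots\times S^1(r_n)\subset S^{2n-1}
$$
is a \emph{Clifford torus} in the unit sphere. It is flat, and by a theorem of Cartan no sphere of lower dimension contains a flat $n$--manifold. Kitagawa \cite{K1} proved that for $n=2$ it cannot be bent. Here a ``bending'' is a family of isometric immersions into the sphere, beginning with the given one, whose members are not all congruent.

Most of the later work also concerns $S^3$. Enomoto, Kitagawa and Weiner \cite{EKW} showed that every smooth isometric embedding of $T$ in $S^3$ is congruent to the inclusion. Kitagawa and Umehara \cite{KU} treated immersions whose mean curvature does not change sign. Kitagawa \cite{K3} showed that a flat torus in $S^3$ with nonconstant mean curvature can always be bent. The remaining flat tori are the finite covers of Clifford tori, and in \cite{K4} he determined which of these can be bent. For general $n$, he proved \cite{K2} that a smooth isometric immersion of $T$ in $S^{2n-1}$ is congruent to the inclusion provided that its image contains two antipodal points. As far as we know, it has remained open for $n\ge3$ whether $T$ can be bent. The theory in $S^3$ rests on writing a flat surface as a product of two curves in the group of unit quaternions, and this is not available in higher dimensions.

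We prove two theorems, both valid for all $n$. The first says that a $1$--Lipschitz map from $T$ to $S^{2n-1}$ is congruent to the inclusion as soon as its centroid lies within an explicit distance of the origin. It follows that no Clifford torus can be bent, even if creasing and shrinking are allowed. The second determines exactly which finite covers of $T$ can be bent. The answer is arithmetic and does not depend on the radii. For example, the immersion that winds $N_j$ times around the $j$th circle can be bent if and only if two of the $N_j$ have a common factor. For $n=2$ we recover the results of \cite{K1} and \cite{K4}, without any smoothness assumption. We do not settle the global question of whether $T$ has other smooth isometric immersions far from the inclusion.

Both proofs use a quadratic energy that is nonpositive on $1$--Lipschitz maps. This is the energy method of Connelly \cite{C} and of Connelly and Whiteley \cite{CW} for finite tensegrity frameworks. It extends to our setting because the energy is positive on all but finitely many Fourier modes, and those modes can be controlled using first derivatives alone. The bendings that we construct come from Pinkall's Hopf tori \cite{P}.

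Section~\ref{sec2} contains the theorem on $T$ itself. In Section~\ref{sec3} we describe the infinitesimal bendings of a cover in terms of its dual lattice. Section~\ref{sec4} contains the classification and some examples.

\section{A gap theorem for Clifford tori}\label{sec2}

Let $\Gamma$ be a subgroup of finite index in $2\pi\Z^n$. Give $M=\R^n/\Gamma$ the metric $\sum r_j^2\,d\theta_j^2$. The map
$$
\iota(\theta)=(r_1\cos\theta_1,\,r_1\sin\theta_1,\dots,r_n\cos\theta_n,\,r_n\sin\theta_n)
$$
is an isometric immersion of $M$ in $S^{2n-1}\subset\R^{2n}$ which covers $T$. When $\Gamma=2\pi\Z^n$ we identify $M$ with $T$.

\medskip\noindent
{\bf Definitions}\par
The symbol $\int$ denotes the mean value over $M$, and $\|u\|^2=\int|u|^2$. We write $\partial_j=\partial/\partial\theta_j$ and $|\nabla u|^2=\sum_j|\partial_ju|^2$. Note that the radii do not enter into $|\nabla u|^2$.

A map $f\colon M\to S^{2n-1}$ is \emph{standard} if $f=Q\iota$ for some $Q\in O(2n)$.

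A map $f\colon M\to S^{2n-1}$ is \emph{short} if it is $1$--Lipschitz. Every isometric immersion is short.

The \emph{defect} of a short map $f$ is the $n\times n$ matrix $D$ with entries
$$
D_{jl}=r_j^2\delta_{jl}-\langle\partial_jf,\partial_lf\rangle .
$$
It is defined and positive semidefinite almost everywhere.

The \emph{energy} of a map $u\colon M\to\R^{2n}$ of Sobolev class $H^1$ is $E(u)=\int\bigl(|\nabla u|^2-|u|^2\bigr)$.

\medskip
Since $\sum r_j^2=1=|f|^2$, every short map satisfies
\begin{equation}\label{energy}
E(f)=-\int\tr D\le0 .
\end{equation}
Put $h=\bigl(\sum r_j^{-2}\bigr)^{1/2}$.

\begin{theorem}\label{gap}
Let $f\colon T\to S^{2n-1}$ be a short map with centroid $m=\int f$. If $|m|\le 1/(10h)$, then $f$ is standard.
\end{theorem}

\begin{proof}
Let $v(t)=(\cos t,\sin t)$, and split the Fourier series of $f$ as
$$
f=\sum_{k\in\Z^n}f_ke^{ik\cdot\theta}=m+\sum_jA_jv(\theta_j)+g .
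$$
Here each $A_j$ is a real $2n\times2$ matrix, and $g$ contains the frequencies with $|k|^2\ge2$. Let $B$ be the square matrix with blocks $B_j=A_j/r_j$. We will show that $m$ is nearly orthogonal to the columns of $B$, and that $B$ is far from singular.

\medskip\noindent
\emph{Step 1: the higher frequencies.}
By Parseval's identity $E(f)=\sum(|k|^2-1)|f_k|^2$. Since $|k|^2-1\ge|k|^2/2$ when $|k|^2\ge2$, equation \eqref{energy} gives
\begin{equation}\label{high}
\int\tr D+\frac12\int|\nabla g|^2\le|m|^2 .
\end{equation}

\noindent
\emph{Step 2: for each $j$ we have $|A_j^{\top}m|\le|m|^2$.}
Let $\gamma(t)$ be the mean of $f$ over the slice $\theta_j=t$. This is a closed Lipschitz curve with $|\gamma'|\le r_j$. Parseval's identity on the slice shows that the variance of $f$ there is at most the mean of $\sum_{l\ne j}|\partial_lf|^2$. That is,
$$
1-|\gamma(t)|^2\le\sum_{l\ne j}r_l^2=1-r_j^2 .
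$$
Hence $|\gamma|\ge r_j$, and the function
$$
P=2|\gamma|^2-|\gamma'|^2-r_j^2
$$
is nonnegative almost everywhere. Its Fourier coefficients therefore satisfy $|P_1|\le P_0$.

Write $\gamma=\sum_{k\in\Z}\gamma_ke^{ikt}$, so that $\gamma_0=m$, and put $\rho=\sum_{|k|\ge2}(k^2-1)|\gamma_k|^2$. Using $\sum k^2|\gamma_k|^2\le r_j^2$ we find
$$
P_0=\sum_k(2-k^2)|\gamma_k|^2-r_j^2\le2|m|^2-2\rho .
$$
With a dot denoting the complex bilinear extension of the inner product,
$$
P_1=-\sum_k(k-2)(k+1)\,\gamma_k\cdot\gamma_{1-k}.
$$
The terms $k=0,1$ add up to $4\,\gamma_1\cdot m$, and the terms $k=-1,2$ vanish. For every other $k$, both $|k|$ and $|1-k|$ are at least $2$, and $0<(k-2)(k+1)\le k(k-1)$. Thus
$$
(k-2)(k+1)\le\sqrt{k^2-1}\,\sqrt{(1-k)^2-1}.
$$
By the Cauchy--Schwarz inequality, the sum of these remaining terms has modulus at most $\rho$. It follows that
$$
4|\gamma_1\cdot m|\le|P_1|+\rho\le P_0+\rho\le2|m|^2 .
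$$
Finally $A_jv(t)=2\operatorname{Re}(\gamma_1e^{it})$, so $|A_j^{\top}m|=2|\gamma_1\cdot m|\le|m|^2$.

\medskip\noindent
\emph{Step 3: for every unit vector $x\in\R^{2n}$ we have $|Bx|\ge2/5$.}
Write $x=(x_1,\dots,x_n)$ with $x_j\in\R^2$, and define functions on $T$ by
$$
y_j=\langle x_j,v'(\theta_j)\rangle,\qquad b_j=B_jv'(\theta_j),\qquad
F_j=\frac{\partial_jf}{r_j}=b_j+\frac{\partial_jg}{r_j}.
$$
Averaging over a circle gives
$$
\int y_jb_j=\frac12B_jx_j,\qquad
\int y_j^2|b_j|^2=\frac14|B_jx_j|^2+\frac14|x_j|^2\int|b_j|^2 .
$$
Since $y_jb_j$ depends only on $\theta_j$, we obtain the identity
\begin{equation}\label{Bx}
|Bx|^2=4\Bigl\|\sum_jy_jb_j\Bigr\|^2-\sum_j|x_j|^2\|b_j\|^2 .
\end{equation}
Each $b_j$ is a part of the Fourier series of $F_j$, so $\|b_j\|\le\|F_j\|\le1$. The last sum in \eqref{Bx} is therefore at most $1$.

We have $\int\sum y_j^2=1/2$ and $\sum(y_j/r_j)^2\le h^2$. Using \eqref{high} and $h|m|\le1/10$,
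\begin{align*}
\Bigl\|\sum_jy_jF_j\Bigr\|^2
&=\frac12-\int\sum_{j,l}D_{jl}\frac{y_jy_l}{r_jr_l}
\ge\frac12-h^2\int\tr D\ge(0.7)^2,\\
\Bigl\|\sum_jy_j(F_j-b_j)\Bigr\|^2
&\le h^2\int|\nabla g|^2\le0.02<(0.15)^2 .
\end{align*}
Hence $\|\sum y_jb_j\|\ge0.55$, and \eqref{Bx} gives $|Bx|^2\ge0.21>(2/5)^2$.

\medskip\noindent
\emph{Step 4: conclusion.}
Because $B$ is square, $B^{\top}$ has the same singular values as $B$. Steps 2 and 3 give
$$
\tfrac25|m|\le|B^{\top}m|\le h|m|^2\le\tfrac1{10}|m|,
$$
so $m=0$. By \eqref{high}, $g=0$ and $D=0$. Thus $f=B\iota$, and the vectors $b_j=F_j$ are orthonormal at every point. Now \eqref{Bx} reads $|Bx|^2=2-1=1$, so $B$ is orthogonal.
\end{proof}

\begin{cor}\label{nobend}
No Clifford torus can be bent in $S^{2n-1}$. More generally, a continuous path of short maps $f_t\colon T\to S^{2n-1}$ with $f_0=\iota$ consists of standard maps.
\end{cor}

\begin{proof}
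Standard maps have centroid $0$. So the continuous function $|\int f_t|$ starts at $0$ and takes no value in $(0,1/(10h)]$. It vanishes identically, and Theorem~\ref{gap} applies to each $f_t$.
\end{proof}

\begin{cor}
Suppose that all the radii are equal. Let $f\colon T\to S^{2n-1}$ be a $C^2$ isometric immersion, and let $H$ be its mean curvature vector in the sphere. If $|\int H|\le1/(10n)$, then $f$ is standard.
\end{cor}

\begin{proof}
Here $h=n$ and $\sum\partial_j^2f=H-f$, so $\int H=\int f$.
\end{proof}

Some hypothesis on $f$ is needed in Theorem~\ref{gap} even for $C^1$ isometric embeddings, since by Nash \cite{N} and Kuiper \cite{Ku} these exist in arbitrarily small balls. The dimension $2n-1$ cannot be raised. On a $2$--sphere of radius $r_1$ there are nonplanar closed curves of length $2\pi r_1$ arbitrarily close to a great circle: take a nearby parallel and add a small wave. Their products with the other $n-1$ circles are isometric embeddings of $T$ in $S^{2n}$ that are close to $\iota$ and not congruent to it.

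\section{Infinitesimal bendings and the dual lattice}\label{sec3}

On a proper cover of $T$ there can be nonzero frequencies with $|k|<1$, and then Step 1 above fails. To replace it we compute the energy of the infinitesimal bendings.

\medskip\noindent
{\bf Definitions}\par
The \emph{dual lattice} of $M$ is $\Gamma^*=\{k\in\R^n: k\cdot\Gamma\subset2\pi\Z\}$. It contains $\Z^n$, whose standard basis we call $e_1,\dots,e_n$.

A \emph{diagonal} is an element of $\Gamma^*$ of the form $\lambda(e_j\pm e_l)$ with $j\ne l$ and $\lambda>0$. It is \emph{slow} if $\lambda<1$.

For $u\colon M\to\R^{2n}$, let $Lu$ be the collection of functions
$$
L_0u=\langle\iota,u\rangle,\qquad
L_{jl}u=\langle\partial_j\iota,\partial_lu\rangle+\langle\partial_l\iota,\partial_ju\rangle\qquad(1\le j,l\le n).
$$
We call $u$ an \emph{infinitesimal bending} if $Lu=0$.

A \emph{rotation} is a map $X\iota$ with $X$ a skew-symmetric matrix. Rotations are infinitesimal bendings.

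\medskip
For fixed $j\ne l$ and a fixed sign, the real numbers $\lambda$ with $\lambda(e_j\pm e_l)\in\Gamma^*$ form a discrete group containing $1$. This group is $\frac1N\Z$ for some positive integer $N$. So there is a slow diagonal exactly when some $(e_j\pm e_l)/N$ with $N\ge2$ lies in $\Gamma^*$, that is, when some character $\theta_j\pm\theta_l$ is divisible on $M$. If there is no slow diagonal, then $\lambda$ is an integer for every diagonal.

Let $\nu_j$ and $\tau_j$ be the vectors $v(\theta_j)$ and $v'(\theta_j)$ in the $j$th coordinate plane of $\R^{2n}$. Any $u$ can be written as $u=\sum(p_j\nu_j+q_j\tau_j)$ with real functions $p_j,q_j$ on $M$. From $\partial_j\nu_j=\tau_j$ and $\partial_j\tau_j=-\nu_j$ we get
\begin{gather}
L_0u=\sum_jr_jp_j,\qquad L_{jl}u=r_j\partial_lq_j+r_l\partial_jq_l+2\delta_{jl}r_jp_j,\label{Lpq}\\
E(u)=\sum_j\int\bigl(|\nabla p_j|^2+|\nabla q_j|^2+4p_j\,\partial_jq_j\bigr),\label{Epq}
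\end{gather}
the last after an integration by parts.

For $k\in\Gamma^*$, let $V_k=V_{-k}$ be the space of maps $u$ for which all the $p_j$ and $q_j$ are linear combinations of $\cos(k\cdot\theta)$ and $\sin(k\cdot\theta)$. These spaces give an orthogonal decomposition of $L^2(M,\R^{2n})$. The formulas \eqref{Lpq} and \eqref{Epq} have constant coefficients. Hence the decomposition is also orthogonal for the quadratic form $E$, and $L$ takes $V_k$ to functions with frequencies $\pm k$. Let $K_k$ be the kernel of $L$ in $V_k$.

\begin{prop}\label{modes}
Let $k\in\Gamma^*$.
\begin{enumerate}
\item The space $K_k$ has dimension $n$ if $k=0$, and dimension $2$ if $k$ or $-k$ is a diagonal. Otherwise $K_k=0$.
\item The sum of $K_0$ and the spaces $K_{e_j\pm e_l}$, $j<l$, is the space of rotations.
\item If $k=\lambda(e_j\pm e_l)$ is a diagonal and $u\in K_k$, then
$$
E(u)=\frac{2\lambda^2(\lambda^2-1)}{\lambda^2+1}\,\|u\|^2 .
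$$
\item If $|k|\ge3$ and $u\in V_k$, then $E(u)\ge\|u\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The equations $L_{jj}u=0$ say that $p_j=-\partial_jq_j$. If $k=0$, then the $p_j$ vanish and the $q_j$ are arbitrary constants. If $k\ne0$, write $r_jq_j=\operatorname{Re}(c_je^{ik\cdot\theta})$ with $c_j\in\C$. The remaining equations become
$$
k_lc_j+k_jc_l=0\quad(j\ne l),\qquad\sum_jk_jc_j=0 .
$$
The first set says that $c_j=0$ whenever $k_j=0$, and that any two of the ratios $c_j/k_j$ with $k_j\ne0$ are negatives of each other. If $k$ has at least three nonzero entries, all these ratios vanish. If it has just one, the last equation forces all the $c_j$ to vanish. If it has exactly two, say $k_j$ and $k_l$, then $(c_j,c_l)=c\,(k_j,-k_l)$ for some $c\in\C$, and the last equation reads $c\,(k_j^2-k_l^2)=0$.

(2) For $u=X\iota$, the diagonal $2\times2$ blocks of $X$ contribute constants to the $q_j$. The other blocks contribute terms with frequencies $\pm e_j\pm e_l$, $j\ne l$. So the rotations lie in the stated sum. They form a space of dimension $n(2n-1)$, since the image of $\iota$ spans $\R^{2n}$. By (1) the sum has dimension $n+4\binom n2$, which is the same.

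(3) For each $a$ we have $p_a=-\partial_aq_a$, and $q_a=0$ unless $a\in\{j,l\}$. Hence $\|p_a\|^2=\lambda^2\|q_a\|^2$ and $\|u\|^2=(\lambda^2+1)\sum\|q_a\|^2$. As $|k|^2=2\lambda^2$, formula \eqref{Epq} gives $E(u)=(2\lambda^4+2\lambda^2-4\lambda^2)\sum\|q_a\|^2$.

(4) We have $|4\int p_j\,\partial_jq_j|\le2|k|\,(\|p_j\|^2+\|q_j\|^2)$. So \eqref{Epq} gives $E(u)\ge(|k|^2-2|k|)\|u\|^2$.
\end{proof}

Thus $\iota$ always has infinitely many independent infinitesimal bendings, but only the slow diagonals give ones of negative energy.

\section{The classification, with applications}\label{sec4}

\begin{theorem}\label{main}
For a finite cover $\iota\colon M\to T\subset S^{2n-1}$ of a Clifford torus, the following are equivalent.
\begin{enumerate}
\item[(a)] The dual lattice $\Gamma^*$ contains no slow diagonal.
\item[(b)] There is an $s_0>0$ such that every short map $f\colon M\to S^{2n-1}$ with $\|f-\iota\|<s_0$ is standard.
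\item[(c)] Every continuous path of short maps $M\to S^{2n-1}$ starting at $\iota$ consists of standard maps.
\item[(d)] The immersion $\iota$ has no real-analytic bending.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a) implies (b).}
Let $f$ be short. Choose $Q\in O(2n)$ minimizing $\|Qf-\iota\|$, and replace $f$ by $Qf$. Put $u=f-\iota$ and $s=\|u\|$. It suffices to show that either $s=0$ or $s\ge s_0$, where $s_0>0$ depends only on $M$. The constants $C_1,C_2>0$ below also depend only on $M$.

The choice of $Q$ gives $\int\langle f,X\iota\rangle=0$ for every skew-symmetric $X$. Since $\langle\iota,X\iota\rangle=0$, the map $u$ is orthogonal to the rotations.

Since $\sum\partial_j^2\iota=-\iota$, integration by parts gives $E(u)=E(f)$. By \eqref{energy},
\begin{equation}\label{Eu}
E(u)\le0\qquad\text{and}\qquad\int|\nabla u|^2+\int\tr D=s^2 .
\end{equation}
Expanding $|f|^2=1$ and the definition of $D$, we find
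$$
L_0u=-\tfrac12|u|^2,\qquad L_{jl}u=-D_{jl}-\langle\partial_ju,\partial_lu\rangle .
$$
As $D$ is positive semidefinite, $|D_{jl}|\le\tr D$. So by \eqref{Eu} each component of $Lu$ has mean absolute value at most $s^2$. In particular every Fourier coefficient of $Lu$ has modulus at most $s^2$.

Let $V$ be the sum of the spaces $V_k$ with $|k|<3$, and let $K$ be the kernel of $L$ in $V$. The space $V$ is finite-dimensional. Decompose $u$ orthogonally as
$$
u=w+z+u',\qquad w\in K,\quad z\in V\cap K^\perp,\quad u'\in V^\perp .
$$
Then $Lz=L(w+z)$ is the part of the Fourier series of $Lu$ with $|k|<3$. Since $L$ is injective on $V\cap K^\perp$, it follows that
$$
\|z\|\le C_1s^2 .
$$

The rotations lie in $K$, so they are orthogonal to $z$ and $u'$, and hence to $w$. By (a) and parts (1) and (2) of Proposition~\ref{modes}, $w$ lies in the sum of the spaces $K_k$ belonging to diagonals with $\lambda\ge2$. Parts (3) and (4) now give
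$$
E(w)\ge\|w\|^2,\qquad E(u')\ge\|u'\|^2 .
$$
The form $E$ is bounded on $V$, and $\|w\|,\|z\|\le s$. Therefore $E(w+z)\ge E(w)-C_2s^3$ and $\|z\|^2\le C_1s^3$. Altogether,
$$
0\ge E(u)=E(w+z)+E(u')\ge s^2-\|z\|^2-C_2s^3\ge s^2-(C_1+C_2)s^3 .
$$
We may take $s_0=1/(C_1+C_2)$.

\medskip\noindent
\emph{(b) implies (c), and (c) implies (d).}
Along a continuous path, the set of $t$ for which $f_t$ is standard is closed, since $O(2n)$ is compact. It is also open: if $f_{t_0}=Q\iota$, apply (b) to $Q^{-1}f_t$. This gives (c), and (d) is a special case.

\medskip\noindent
\emph{(d) implies (a).}
Suppose that there is a slow diagonal. After renumbering the coordinates, and replacing $\theta_2$ by $-\theta_2$ if necessary, we have $(e_1-e_2)/N\in\Gamma^*$ with $N\ge2$. We will bend the first two factors. In Pinkall's terms \cite{P}, we deform an $N$--fold circle in $S^2$, keeping its length and enclosed area fixed, and lift it by the Hopf map.

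Identify $\R^{2n}$ with $\C^n$, and put $R=(r_1^2+r_2^2)^{1/2}$. Suppose that $c\colon\R\to\C^2$ has period $2\pi N$ and satisfies
\begin{equation}\label{curve}
|c|=R,\qquad|c'|^2=\langle c',ic\rangle=r_1^2 .
\end{equation}
Then
\begin{equation}\label{bend}
f(\theta)=\bigl(e^{i\theta_2}c(\theta_1-\theta_2),\ r_3e^{i\theta_3},\dots,r_ne^{i\theta_n}\bigr)
\end{equation}
takes values in $S^{2n-1}$. It is well defined on $M$, because $\Gamma$ changes $\theta_1-\theta_2$ by multiples of $2\pi N$. Its first two partial derivatives are $e^{i\theta_2}c'$ and $e^{i\theta_2}(ic-c')$. By \eqref{curve} they are orthogonal, of lengths $r_1$ and $r_2$. So $f$ is an isometric immersion.

To construct such curves, put $a=r_1/R$, $b=r_2/R$, $y_0=a^2-b^2$ and $\sigma=2ab$, so that $y_0^2+\sigma^2=1$. For small $\varepsilon$ let
$$
y(t)=y_0+\varepsilon\eta(t),\qquad\eta(t)=\cos(t/N)+\kappa\cos2t,
$$
where $\kappa\in(0,1)$ is still to be chosen. Define $\alpha(t)\in(0,\pi/2)$ by $\cos2\alpha=y$, and let
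$$
\ell=\bigl(\alpha'^2+\cos^2\alpha\,\sin^2\alpha\bigr)^{1/2}
=\frac12\Bigl(1-y^2+\frac{y'^2}{1-y^2}\Bigr)^{1/2}.
$$
Expanding in $\varepsilon$,
$$
2\ell=\sigma-\varepsilon\,\frac{y_0\eta}{\sigma}+\varepsilon^2\,\frac{\eta'^2-\eta^2}{2\sigma^3}+O(\varepsilon^3).
$$
The mean of $2\ell$ over $[0,2\pi N]$ is therefore $\sigma+\varepsilon^2G(\varepsilon,\kappa)$, where $G$ is real analytic and
$$
G(0,\kappa)=\frac{3\kappa^2-1+N^{-2}}{4\sigma^3}.
$$
Since $N\ge2$, this has a simple zero in $(0,1)$. The implicit function theorem gives an analytic function $\kappa(\varepsilon)\in(0,1)$ with $G(\varepsilon,\kappa(\varepsilon))=0$. With this choice $\ell$ has mean $ab$. Also $\cos^2\alpha=(1+y)/2$ has mean $a^2$. Set
$$
\varphi(t)=\frac1{ab}\int_0^t\ell(t')\,dt',\qquad
\psi(t)=a^2\varphi(t)-\int_0^t\cos^2\alpha(t')\,dt' .
$$
Then $\varphi$ is an analytic diffeomorphism of $\R$ with $\varphi(t+2\pi N)=\varphi(t)+2\pi N$, and $\psi$ has period $2\pi N$. Hence
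$$
c(\varphi(t))=R\,\zeta(t),\qquad\zeta=e^{i\psi}\bigl(e^{it}\cos\alpha,\ \sin\alpha\bigr),
$$
defines a curve $c$ of period $2\pi N$. Differentiating, we get
$$
\langle\zeta',i\zeta\rangle=\psi'+\cos^2\alpha=a^2\varphi',\qquad
|\zeta'|^2=\ell^2+(\psi'+\cos^2\alpha)^2=a^2\varphi'^2 .
$$
So \eqref{curve} holds, and \eqref{bend} is a real-analytic family $f_\varepsilon$ of isometric immersions. For $\varepsilon=0$ we have $\varphi(t)=t$, $\psi=0$ and $\cos\alpha=a$, so $f_0=\iota$.

For $\varepsilon>0$ the function $y$ attains its maximum only on $2\pi N\Z$. The first complex coordinate of $f_\varepsilon$ has modulus $R\cos\alpha$, so this modulus is larger at $\theta=0$ than at $\theta=(2\pi,0,\dots,0)$. A standard map takes the same value at these two points. Hence $f_\varepsilon$ is not standard, and (d) fails.
\end{proof}

Condition (a) involves only two coordinates at a time, which makes it easy to check.

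\begin{cor}\label{wind}
Let $M=\prod_j\R/2\pi N_j\Z$, so that $\iota$ winds $N_j$ times around the $j$th circle. Then $\iota$ can be bent in $S^{2n-1}$ if and only if $\gcd(N_j,N_l)>1$ for some $j\ne l$.
\end{cor}

\begin{proof}
Here $\Gamma^*=\bigoplus_j\frac1{N_j}\Z e_j$. So $\lambda(e_j\pm e_l)$ lies in $\Gamma^*$ exactly when $\lambda\gcd(N_j,N_l)$ is an integer.
\end{proof}

\begin{cor}\label{double}
Exactly $\binom n2$ of the $2^n-1$ connected double covers of $T$ can be bent in $S^{2n-1}$.
\end{cor}

\begin{proof}
The dual lattice of a double cover is generated by $\Z^n$ and $\frac12\sum_{j\in J}e_j$, for a unique nonempty set $J\subset\{1,\dots,n\}$. It contains a slow diagonal exactly when $J$ has two elements.
\end{proof}

For instance, in $S^5$ the double cover on which $e^{i(\theta_1+\theta_2)/2}$ is single-valued can be bent. The double covers defined by $e^{i\theta_1/2}$ and by $e^{i(\theta_1+\theta_2+\theta_3)/2}$ cannot, even through short maps. Each of these two has nonconstant maps of negative energy, with frequencies of length $1/2$ and $\sqrt3/2$ respectively, but by Proposition~\ref{modes} none of those maps is an infinitesimal bending.

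\end{document}
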